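\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}

\begin{document}
\title{The Sine-Gordon model in perturbative AQFT beyond the finite regime\\
\Large The exact range of convergence of the S-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Epstein--Glaser $S$-matrix of the massless Sine-Gordon model on Minkowski space for all $\beta=\hbar a^2/4\pi<2$. Its convergence was known for $\beta<1$. We prove that the radius of convergence is positive for all smooth cutoffs and field configurations if and only if $\beta\le 4/3$, and that it is infinite for $\beta<4/3$. For cutoffs in a suitable Gevrey class, the series converges strongly on a dense domain for every $\beta<2$. Its sum is unitary and satisfies causal factorization.
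\end{abstract}

\section{Introduction}

In perturbative algebraic quantum field theory (pAQFT), a model is specified by its local $S$-matrices. These are formal power series, constructed by the method of Epstein and Glaser \cite{EG,BF}. Bahns and Rejzner \cite{BR} showed that they can be summed for the interaction $\cos(a\ph)$ on two-dimensional Minkowski space, in the finite regime $\beta\doteq\hbar a^2/4\pi<1$. Adapting an estimate of Fr\"ohlich \cite{Fr}, they bounded the $n$-th coefficient by $C^n(n!)^{(\beta-1)/2+\eps}$. Unitarity and the local net were then obtained in \cite{BFR}, and bounds of the form $C^n(n!)^{\beta-1}$ appear in \cite{FC}. Thermal states and de Sitter space are treated in \cite{BPR,CFM}.

All these works assume $\beta<1$, which makes the kernels of the time-ordered products locally integrable. The superrenormalizable regime $1\le\beta<2$ is posed as a problem in \cite{BR,FC}. In Euclidean signature, ultraviolet stability is known for all $\beta<2$; see \cite{NRS,DH}, the recent construction \cite{BRV}, and \cite{LRV} for the one-dimensional analogue. One might therefore expect the result of \cite{BR} to extend to all $\beta<2$. We show that it extends exactly to $\beta\le4/3$, that is, to $\hbar a^2\le16\pi/3$. Put
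\[
\gamma(\beta)\doteq\max\{\tfrac12\beta-1,\ \tfrac32\beta-2\}.
\]
For $\beta\le4/3$ we bound the $n$-th coefficient by $C^n(n!)^{\gamma(\beta)}$, with an arbitrarily small loss in the exponent at $\beta=1$ (Theorem~\ref{thm:main}). This is an improvement in the finite regime as well, and for $\beta\ne1$ we prove that the exponent is optimal. For $4/3<\beta<2$ there are smooth cutoffs for which the radius of convergence is zero in a generic coherent state (Theorem~\ref{thm:div}). Nevertheless, the series defines unitary local $S$-matrices for every $\beta<2$, provided that the cutoff and the vectors on which it is summed are of Gevrey class (Theorem~\ref{thm:unitary}).

There are two main ingredients. The first is a factorial bound for renormalized Coulomb kernels in one and two dimensions. It extends the classical method of Onsager inequalities with nearest neighbour distances (see \cite{JSW}) past the collapse thresholds. The second is an inequality of Hadamard type for the braiding phases of the vertex operators, which were estimated by $1$ in \cite{BR}. The cancellations among these phases produce the number $4/3$.

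Section~\ref{sec:frame} fixes the setting, and Section~\ref{sec:T} constructs and estimates the time-ordered products. Sections~\ref{sec:S} and~\ref{sec:G} treat smooth and Gevrey cutoffs, respectively. Section~\ref{sec:div} proves divergence. The case $\beta=1$ of the main estimate is in the appendix.

\section{The framework}\label{sec:frame}

We write $x=(t,\bx)$, $u=t-\bx$, $v=t+\bx$ and $x_{ij}=x_i-x_j$. Observables are functionals on $\cE=C^\infty(\R^2,\R)$, and $\cE_{\rm sol}\subset\cE$ is the Fr\'echet space of solutions $\ph_1(u)+\ph_2(v)$ of the wave equation. As in \cite{BR}, the star product and the time-ordered product are built from
\[
W(x)=-\tfrac1{4\pi}\ln(-uv+i0t),\qquad \Delta^{\rm F}(x)=-\tfrac1{4\pi}\ln(-uv+i0),
\]
where lengths are measured in units of an arbitrary scale $\Lambda$. The interaction is $\lambda\int g\cos(a\ph)$ with a real cutoff $g\in C_c^\infty(\R^2)$. For a word $q\in\{\pm1\}^n$ of total charge $Q=\sum q_j$, the time-ordered product of the vertex operators $e^{iq_ja\ph(x_j)}$ has the kernel
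\begin{equation}\label{K}
K_q(x)=\prod_{i<j}|u_{ij}v_{ij}|^{\beta q_iq_j}\exp\big(i\pi\beta q_iq_j\mathbf 1[u_{ij}v_{ij}>0]\big).
\end{equation}
For $\beta\ge1$ this has to be renormalized. The $S$-matrix is $\cS(\lambda g)=\sum_n\lambda^nS_n$, where
\begin{equation}\label{Sn}
S_n(\ph)=\frac1{n!}\Big(\frac i{2\hbar}\Big)^n\sum_q\langle K_q,f_{q_1}\otimes\dots\otimes f_{q_n}\rangle,\qquad f_\pm=g\,e^{\pm ia\ph}.
\end{equation}
This is the quantity estimated in \cite{BR}. Let $S_n^Q$ be its part of total charge $Q$. The vacuum state $\omega_0$ evaluates the neutral part of a functional at $\ph=0$. Thus for $\ph\in\cE_{\rm sol}$, the number $S_n^0(\ph)$ is the expectation value in a coherent state over the vacuum.

Let $(\mathcal H,\Omega)$ be the GNS representation of $\omega_0$ for the Weyl operators $U(\rho)$, where $\rho\in C_c^\infty$ is real and $\int\rho\in a\mathbb Z$. We use the following standard properties of the free field (cf.\ \cite{Wi,BFR}).
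\begin{itemize}
\item[(H1)] The vectors $\Xi_q(x)={:}e^{ia\sum q_j\Phi(x_j)}{:}\,\Omega$ are holomorphic in the tube ${\rm Im}\,u_j,{\rm Im}\,v_j>0$, and
\[
\|\Xi_q(x)\|^2=\prod_{i,j}|(\bar u_i-u_j)(\bar v_i-v_j)|^{-\beta q_iq_j}.
\]
The vector $S_n\Omega$ is obtained from \eqref{Sn} by replacing $e^{ia\sum q_j\ph(x_j)}$ with the boundary value of $\Xi_q$ under a common imaginary time shift.
\item[(H2)] $S_nU(\rho)\Omega=U(\rho)S_n(\,\cdot+\psi_\rho)\Omega$, where $\psi_\rho\in\cE_{\rm sol}$ is a fixed multiple of the convolution of $\rho$ with the commutator function. Scalar products of such vectors are the values of $\omega_0$ on the corresponding star products.
\item[(H3)] Let $\psi=\psi_1(u)+\psi_2(v)$ with real $\psi_1,\psi_2\in C_c^\infty(\R)$. Then $\psi=\psi_\rho$, where $\rho$ is a multiple of $\Box(\vartheta\psi)$ and $\vartheta(t)$ is any smooth step function. Here $\int\rho=0$, and $U(\rho)\Omega=e^{-\|\xi\|^2/2}\exp\xi$ is a normalized exponential vector in Fock space. The map $\psi\mapsto\xi$ is real linear, and
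\[
\|\xi\|^2={\rm const}\sum_{k=1,2}\iint\frac{|\psi_k(y)-\psi_k(y')|^2}{(y-y')^2}\,dy\,dy'.
\]
\end{itemize}

We say that $g$ has \emph{small support} if $\supp g$ lies in a translate of
\[
\cB=\{-\tfrac18\le t\le-\tfrac1{16},\ |\bx|\le\tfrac1{16}\}.
\]
This can always be arranged by the choice of $\Lambda$. A dilation by $R$ multiplies $K_q$ by $R^{\beta(Q^2-n)}$ and $\|\Xi_q\|$ by $R^{-\beta Q^2}$. For $S_n^0$ and for the operators on $\mathcal H$ it therefore only rescales $\lambda$, and no condition on the support will be needed for them.

Throughout, $h=\beta/2$ and $X=\{2-1/m:m=1,2,\dots\}=\{1,\frac32,\frac53,\dots\}$. The letters $C,c$ denote positive constants that do not depend on the order $n$, unless stated otherwise.

\section{Time-ordered products of vertex operators}\label{sec:T}

We start with a version of Onsager's inequality. Given a partition of $\{1,\dots,n\}$ into blocks $b$, let $Q_b$ be the charge of $b$, and let $\prod'$ run over the pairs $i<j$ in different blocks.

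\begin{lem}\label{lem:ons}
Let $z_j\in\C$ and $r_b>0$. Suppose that the discs of radius $r_b$ around the $z_j$, $j\in b$, lie in the unit disc, and that discs from different blocks do not overlap. Then
\[
{\prod}'|z_{ij}|^{q_iq_j}\le\prod_b\Big(r_b^{-Q_b^2/2}\prod_{i<j\in b}(2+|z_{ij}|/r_b)\Big).
\]
\end{lem}
\begin{proof}
Let $E_{ij}$ be the mean of $\ln|z-z'|$ over the $i$-th and $j$-th boundary circles. The kernel $-\ln|z-z'|$ is positive semidefinite on the unit disc, so $\sum_{i,j}q_iq_jE_{ij}\le0$. For different blocks, $E_{ij}=\ln|z_{ij}|$. Within $b$, we have $E_{jj}=\ln r_b$ and $\ln r_b\le E_{ij}\le\ln(2r_b+|z_{ij}|)$.
\end{proof}

With blocks of one element we obtain, on bounded sets,
\begin{equation}\label{nn}
\prod_{i<j}|z_{ij}|^{q_iq_j}\le C_n\prod_j\big(\min_{i\ne j}|z_{ij}|\big)^{-1/2}.
\end{equation}
For real $z_j$, each gap between neighbours occurs at most twice on the right. Hence \eqref{K} is locally integrable for $0<{\rm Re}\,\beta<1$.

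We use two auxiliary kernels on $(\R^d)^n$, a chiral one and a partially Wick rotated one:
\begin{align*}
d=1:&\quad k_q(x)=\mathbf 1[x_1<\dots<x_n]\prod_{i<j}|x_{ij}|^{\beta q_iq_j},\\
d=2:&\quad k_q(x)=k^\theta_q(x)=\prod_{i<j}(-z^+_{ij}z^-_{ij})^{\beta q_iq_j},\qquad z^\pm=e^{-i\theta}t\pm\bx,\quad 0<\theta\le1.
\end{align*}
We take principal branches, and for $d=1$ we put $\theta=1$. Both kernels are products of pair factors that are smooth for $x_i\ne x_j$. With $|x|$ the maximum norm,
\begin{equation}\label{z}
|z^\pm|\ge\tfrac\theta2|x|,\qquad z^-=e^{-i\theta/2}\big(u\cos\tfrac\theta2-iv\sin\tfrac\theta2\big),
\end{equation}
and $z^+$ arises from $z^-$ by exchanging $u$ and $v$.

\begin{lem}\label{lem:ren}
The $k_q$ continue from $0<{\rm Re}\,\beta<1$ to translation invariant distributions that are meromorphic in $0<{\rm Re}\,\beta<2$, with poles only in $X$. For $d=2$ the poles are removed by the subtraction \eqref{sub} below, which defines $k_q$ for $\beta\in X$. These distributions have the following properties.
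\begin{itemize}
\item[\rm(F)] For any partition, on the set where points from different blocks are distinct, $k_q$ equals $\bigotimes_bk_{q|b}$ times the pair factors between different blocks.
\item[\rm(S)] Fix $n$, a real $\beta$, a compact set and $\eps>0$. There are $C,A,N$ such that, for $F$ supported in this set and $r\le1$,
\[
|\langle k_q,r^{-dn}F(\cdot/r)\rangle|\le C\theta^{-A}r^{dh(Q^2-n)-\eps}\|F\|_{C^N}.
\]
If $\beta\notin X$, one can take $\eps=0$.
\item[\rm(D)] For $d=2$, $\ \partial_\theta k_q^\theta=-i\sum_jt_j\partial_{t_j}k_q^\theta$.
\end{itemize}
\end{lem}
\begin{proof}
We use analytic renormalization in position space, cf.\ \cite{DFKR}. Let $\beta\notin X$ and argue by induction on $n\ge2$. Off the total diagonal, (F) defines $k_q$ consistently. It is homogeneous of degree $dh(Q^2-n)$ in $d(n-1)$ relative variables. The sum of degree and dimension is
\[
\sigma=d\big(n(1-h)+hQ^2-1\big).
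\]
Its real part exceeds $-d$, and it is positive if $Q\neq0$. So $\sigma$ can be a nonpositive integer only if $Q=0$ and $n(1-h)\in\{1,\frac12\}$. Since $n$ is then even, this forces $\beta\in X$.

By \cite[Thm.~3.2.3]{Ho} there is thus a unique homogeneous extension. It is given by an explicit formula that is continuous in the distribution and meromorphic in the degree. By uniqueness, it satisfies (D) and agrees with the integrable function for ${\rm Re}\,\beta<1$. Away from $x_i=x_j$, all derivatives of the pair factors are polynomially bounded in $1/\theta$. The induction therefore gives (S) for $r=1$, locally uniformly in complex $\beta\notin X$, and homogeneity gives it for all $r$.

Now let $d=2$ and $\beta_0=2-1/m$. The extension creates a pole at $\beta_0$ only for $Q=0$ and $n\in\{m,2m\}$. For $n=m$ the residue is a first derivative of the $\delta$-distribution on the diagonal, and it vanishes because $k_q$ is even. For $n=2m$ the residue is $c(\theta)\delta$. Put
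\begin{equation}\label{sub}
\tilde k_q=\sum_{\{b_1,\dots,b_l\}}\Big(\frac{-c(\theta)}{\beta-\beta_0}\Big)^l\delta_{b_1}\otimes\dots\otimes\delta_{b_l}\otimes k_{q|\rm rest},
\end{equation}
summed over all families of $l\ge0$ disjoint neutral subsets with $2m$ elements. Property (D) is inherited. So is (F), because a neutral group of coinciding points does not interact with other points.

Every term in \eqref{sub} is homogeneous, of a degree that tends to $\beta_0(Q^2-n)$ as $\beta\to\beta_0$. By Cauchy's formula on small circles, all Laurent coefficients of $\tilde k_q$ at $\beta_0$ satisfy (S). There is no pole for $n\le2m$. For $n>2m$, induction and (F) show that the polar coefficients are supported on the total diagonal. Since $\sigma>0$, (S) forces them to vanish. We define $k_q$ at $\beta_0$ as the value of $\tilde k_q$.
\end{proof}

Let $D=\sum_j\partial_{t_j}t_j$. By (D) and Taylor's formula,
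\begin{equation}\label{taylor}
\langle k_q^\theta,F\rangle=\sum_{l<J}\frac{i^l(\theta-1)^l}{l!}\langle k^1_q,D^lF\rangle+i^J\int_1^\theta\frac{(\theta-\theta')^{J-1}}{(J-1)!}\langle k_q^{\theta'},D^JF\rangle\,d\theta'.
\end{equation}
Here $|\theta-\theta'|\le\theta'$. Taking $J\ge A+1$, we see that $K_q\doteq\lim_{\theta\to0}k_q^\theta$ exists, locally uniformly in $\beta\notin X$, and likewise for \eqref{sub} near $\beta_0$. For ${\rm Re}\,\beta<1$ the limit is the function \eqref{K}, by \eqref{nn}, \eqref{z} and dominated convergence. From now on $S_n$ is defined with these $K_q$.

\begin{prop}\label{prop:EG}
For $0<\beta<2$, the $K_q$ define Epstein--Glaser time-ordered products: they are symmetric and Poincar\'e invariant, have scaling degree at most $\beta(n-Q^2)$, and satisfy causal factorization and formal unitarity. Any other kernels with these properties give the same $\cS(\lambda g)$ up to a factor $e^{p(\lambda)}$, where $p$ is a polynomial independent of $\ph$.
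\end{prop}
\begin{proof}
For $\beta<1$, causal factorization and unitarity are identities between locally integrable functions \cite{BR,BFR}. They involve star products of the form
\[
K_q(x)K_{q'}(y)\prod_{i,j}e^{-4\pi\beta q_iq_j'W(x_i-y_j)},
\]
possibly with conjugate kernels. As in \cite[Thm.~0]{EG}, these are defined by first integrating over the common time translations of the $x_i$. The last factor is a boundary value of a holomorphic function of this translation. So the result is smooth in the remaining variables and holomorphic in $\beta$, and all identities continue to $\beta\notin X$.

Near $\beta_0=2-1/m$, the subtraction \eqref{sub} multiplies $\cS(\lambda g)$ by $\exp\big(c'\lambda^{2m}\int g^{2m}/(\beta-\beta_0)\big)$. Unitarity at order $2m$ shows that $c'$ is imaginary. This local phase preserves all the identities. The scaling degree follows from (S) and its proof.

The ambiguity at order $n\ge2$ consists of derivatives of $\delta$ of order at most $2-n(2-\beta)-\beta Q^2$. This number is negative for $Q\ne0$ and for large $n$, and it is always less than $2$. Lorentz invariance excludes first derivatives. Only finitely many factors $\exp(c_n\lambda^n\int g^n)$ remain.
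\end{proof}

In particular, radii of convergence do not depend on the renormalization. For $\beta\in X$ a dilation produces such a factor, which affects none of our statements (for $\beta=1$, $p$ is quadratic). \emph{In all proofs we may therefore assume $\supp g\subset\cB$.}

We now make (S) uniform in $n$. Let $\|F\|_N$ be the supremum of all derivatives of $F$ of order at most $N$ \emph{in each point $x_j$}. Put $\Xi_q^\theta(x)=\Xi_q((e^{-i\theta}t_j,\bx_j)_j)$, which is defined if all $t_j<0$.

\begin{prop}\label{prop:stab}
Let $0<\beta<2$ and $0<\eps<1-h$. There are $C$ and positive integers $A,N$, independent of $n$, $q$ and $\theta$, such that the following holds.
\begin{itemize}
\item[\rm(a)] If $d=1$, $\beta\notin X$ and $\supp F\subset[-\frac14,\frac14]^n$, then $|\langle k_q,F\rangle|\le C^nn^{(h-1)n}\|F\|_N$.
\item[\rm(b)] If $d=2$ and $\supp F\subset\cB^n$, then
$|\langle k_q^\theta,F\rangle|+\|\langle k^\theta_q,F\,\Xi_q^\theta\rangle\|\le(C\theta^{-A})^nn^{(h+\eps)n}\|F\|_N$.
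\end{itemize}
\end{prop}
\begin{proof}
Let $p=h$ in case (a) and $p=2h+\eps$ in case (b). Fix an integer $M$ with $p<dM/(M+1)$, and put $\ell=n^{-1/d}/64$. We decompose $F$ so that on each piece at most $M$ points can collide at any one place.

\medskip\noindent\emph{Step 1: a partition of unity.}
Let $\zeta,\zeta_0,\zeta_1,\dots$ be independent and uniform on $[-\frac12,\frac12]^d$, and let $\chi$ be the density of $\sum_m2^{-m}\zeta_m$. It is smooth, with support $[-1,1]^d$. The functions $\chi_r=r^{-d}\chi(\cdot/r)$ satisfy
\begin{equation}\label{refine}
\chi_r(x-y)=\mathbb E\,\chi_{r/2}(x-y-r\zeta).
\end{equation}
Start from $1=\int\prod_j\chi_\ell(x_j-y_j)\,dy$, with all indices \emph{active}. At step $m=0,1,\dots$ put $r=2^{-m}\ell$, and join two active indices if their current centres satisfy $|y_i-y_j|\le4r$. The connected components with at most $M$ elements are declared \emph{clusters} and become inactive. The factors of the other active indices are refined by \eqref{refine}. At a final step $m=L$, all remaining components are declared clusters.

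The result is a permutation invariant positive measure $\mu$ on \emph{cells} $\Gamma$ with
\[
1=\int\chi_\Gamma\,d\mu(\Gamma),\qquad\chi_\Gamma(x)=\prod_j\chi_{r_j}(x_j-y_j),\qquad r_j=2^{-m_j}\ell,
\]
where $m_j$ is the step at which $j$ became inactive. The radius $r_j=r_b$ is constant on each cluster $b$. Supports shrink under \eqref{refine}, so on $\supp\chi_\Gamma$ we have
\begin{equation}\label{sep}
|x_{ij}|\ge2\max(r_i,r_j)\ \text{ for different clusters},\qquad|x_{ij}|\le4|b|r_b\ \text{ for }i,j\in b.
\end{equation}
We keep only the cells whose support meets $[-\frac14,\frac14]^n$ or $\cB^n$, respectively. A cell is \emph{regular} if all its clusters have at most $M$ elements.

\medskip\noindent\emph{Step 2: one cell.}
We claim that for regular cells
\begin{equation}\label{cell}
|\langle k_q,\chi_\Gamma F\rangle|\le(C\theta^{-A})^n\|F\|_N\prod_jr_j^{-p}.
\end{equation}
By (F), $k_q=G\cdot\bigotimes_bk_{q|b}$ near $\supp\chi_\Gamma$, where $G$ collects the pair factors between clusters. Take $x\in\supp\chi_\Gamma$, and move each coordinate of each $x_j$ by a complex number of modulus at most $\theta r_j/8$. By \eqref{z} and \eqref{sep}, we still have $|z_{ij}^\pm|\ge\frac\theta2\max(r_i,r_j)$ for different clusters. So $G$ is holomorphic on this polydisc, with $|G|=\prod'|z^+_{ij}z^-_{ij}|^{\beta q_iq_j}$. For $d=1$ the same holds with the single variable $z=x$, unless $G=0$.

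Lemma~\ref{lem:ons} with radii $\theta r_b/4$ gives
\[
|G|\le(C\theta^{-A})^n\prod_br_b^{-dhQ_b^2}
\]
on the polydisc. By Cauchy's inequalities, the derivatives $\prod_j(r_j\partial_j)^{\alpha_j}G(x)$ with $|\alpha_j|\le N$ satisfy the same bound, with larger $C$ and $A$. Now apply (S) to each cluster in turn. Only words of length at most $M$ occur, so the constants in (S) are uniform. Each cluster contributes $C\theta^{-A}r_b^{dh(Q_b^2-|b|)-\eps}$, without the $\eps$ in case (a). This proves \eqref{cell}.

The same argument applies with $G\,\Xi_q^\theta$ in place of $G$. By (H1), $\|G\,\Xi^\theta_q\|^2$ is the product $\prod'$ for the doubled system in which each cluster has a mirror cluster, with charges $-q_j$ at $\overline{z_j^\pm}$. On the polydisc ${\rm Im}\,z_j^\pm\ge\theta r_j/4$, so Lemma~\ref{lem:ons} applies to the doubled system.

For irregular cells these estimates hold with $C,A,N$ depending on $n$, but not on $L$.

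\medskip\noindent\emph{Step 3: counting cells.}
We claim that, for a fixed sequence $(m_j)$,
\begin{equation}\label{count}
\mu\{\text{cells with these }m_j\}\le2^n\,2^{-\frac{dM}{M+1}\sum_jm_j}.
\end{equation}
We attach a forest on $\{1,\dots,n\}$ to each cell. The indices with $m_j=0$ are roots. Let $P$ be a component at a step $m<L$ with $|P|>M$, and let $P'=\{j\in P:m_j>m+1\}$. If $P'$ is empty, declare one element of $P$ a root and let $P'$ consist of this element. To each $j\in P\setminus P'$, assign as parent a neighbour in the graph $P$ that is closer to $P'$.

Every index is treated exactly once, and no cycles arise. On $\supp\chi_\Gamma$, a non-root $x_j$ lies within $12r_j$ of its parent. Each root with $m_j\ge1$ comes with a set $P$ of at least $M+1$ indices with the same $m_j$, and these sets are disjoint. Hence $\sum_{\rm roots}m_j\le\frac1{M+1}\sum_jm_j$.

For a given forest, the roots range over a box of volume at most $1$, and each non-root ranges over a volume $(24r_j)^d\le2^{-dm_j}/n$. There are at most $2^n$ sets of roots, and at most $n$ choices for each parent. So the supports of all cells in question lie in a set whose volume is bounded by the right side of \eqref{count}. Since $\int\chi_\Gamma\,dx=1$ and $\int\chi_\Gamma\,d\mu\le1$, the claim follows.

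\medskip\noindent\emph{Step 4: summation.}
By \eqref{count} and the choice of $M$, summing geometric series gives
\begin{equation}\label{sum}
\int\prod_j(\ell/r_j)^p\,d\mu\le C^n.
\end{equation}
Irregular cells have $\max_jm_j=L$, so for fixed $n$ their contribution tends to $0$ as $L\to\infty$. Now (b) follows from \eqref{cell} and \eqref{sum}, because $\ell^{-pn}\le C^nn^{pn/d}$.

For $d=1$, only cells that meet $\{x_1\le\dots\le x_n\}$ contribute. On a cell, the order of two points from different clusters is fixed. Hence at most $\prod_b|b|!\le M^n$ of the $n!$ permutations of a regular cell meet this set. By the symmetry of $\mu$, the integral \eqref{sum} over these regular cells is at most $C^n/n!$. This proves (a).
\end{proof}

\section{The $S$-matrix for smooth cutoffs}\label{sec:S}

The modulus of \eqref{K} factorizes into a function of the $u_j$ and a function of the $v_j$. The phase depends only on the orders of these two sets of variables. For words $q,q'$ and an $n\times n$ matrix $T$, we therefore define the twisted permanent
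\[
\per_{q,q'}T=\sum_{\sigma:\ q'_{\sigma(j)}=q_j\ \forall j}\ \exp\Big(i\pi\beta\sum_{i<j,\ \sigma(i)<\sigma(j)}q_iq_j\Big)\prod_jT_{j\sigma(j)},
\]
where $\sigma$ runs over permutations. For $\beta<1$, label the points in \eqref{Sn} by increasing $u$, which cancels the factor $1/n!$, and let $\sigma(j)$ be the rank of $v_j$. Since $dt\,d\bx=\frac12du\,dv$, we get
\begin{equation}\label{factor}
S_n(\ph)=\Big(\frac i{4\hbar}\Big)^n\sum_{q,q'}\Big\langle k_q(u)\otimes k_{q'}(v),\ \per_{q,q'}\big(f_{q_j}(u_j,v_l)\big)_{j,l}\Big\rangle,
\end{equation}
with the chiral kernels. By analytic continuation, this holds for all $\beta\notin X$ and for each total charge separately. Put
\[
\beta'=1-|\beta-1|,\qquad h'=\beta'/2,\qquad\text{so that}\qquad\gamma(\beta)=2(h-1)+(1-h').
\]

\begin{lem}\label{lem:had}
For $0<\beta<2$ we have $|\per_{q,q'}T|\le\big(4n^{1-h'}\max_{j,l}|T_{jl}|\big)^n$.
\end{lem}

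The proof turns anyons into fermions by tensoring with auxiliary Weyl operators. The same device is known to show that smeared chiral vertex operators of small dimension are bounded, cf.\ \cite{Re}.

\begin{proof}
We may assume that $|T_{jl}|\le1$, and that $T_{jl}=0$ unless $q_j=q'_l$. Let $\kappa=\beta-1$, and consider the Hermitian matrix $B_{jl}=-\frac{i\pi\kappa}2\sgn(l-j)$. The matrix $\sgn(l-j)$ has the eigenvectors $(\omega^l)_l$ with $\omega^n=-1$, and the eigenvalues $(1+\omega)/(1-\omega)$. Hence the real matrix $|B|$ has constant diagonal
\[
\frac{\pi|\kappa|}{2n}\sum_{k=1}^n\Big|\cot\frac{(2k-1)\pi}{2n}\Big|\le2|\kappa|\sum_{2k-1\le n}\frac1{2k-1}\le|\kappa|(\ln n+2).
\]
Choose vectors $\xi_j$ with Gram matrix $|B|+B\ge0$. Let $\eta_j$ be the Fock space Weyl operator of $q_j'\xi_j$. Then
\[
\eta_j\eta_l=e^{i\pi\kappa q'_jq'_l}\eta_l\eta_j\quad(j<l),
\]
and every $\eta_j$ has the vacuum expectation value $w=e^{-\|\xi_j\|^2/2}\ge e^{-1}n^{-|\kappa|/2}$. The complex conjugate Gram matrix gives unitaries $\tilde\eta_j$ with the opposite phases and the same $w$.

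Let $c_1,\dots,c_n$ be the self-adjoint unitary generators of a Clifford algebra. Put $e_l=c_l\otimes\eta_l$ and $Y_j=\sum_lT_{jl}e_l$. Then $e_je_l=e^{i\pi\beta q'_jq'_l}e_le_j$ for $j<l$. Apply the normalized Clifford trace, which vanishes on nontrivial monomials, to $(e_n\cdots e_1)^*Y_1\cdots Y_n$. Only the terms of $Y_1\cdots Y_n$ that contain every $e_l$ once survive, and reordering them gives $\per_{q,q'}T$ times the identity. Thus $|\per_{q,q'}T|\le\prod_j\|Y_j\|$.

The unitaries $\eta_l\otimes\tilde\eta_l$ commute, and $\|\sum_l\alpha_lc_l\|\le\sqrt2\,\|\alpha\|_2$ for $\alpha\in\C^n$. By the spectral theorem, $\|\sum_lT_{jl}\,e_l\otimes\tilde\eta_l\|\le\sqrt{2n}$. Taking the vacuum expectation value in the last factor gives $w\|Y_j\|\le\sqrt{2n}$. So $\|Y_j\|\le4n^{(1+|\kappa|)/2}=4n^{1-h'}$.
\end{proof}

We can now prove the main estimate.

\begin{thm}\label{thm:main}
Let $0<\beta<2$ with $\beta\notin X$. For every $g\in C_c^\infty(\R^2)$ and $\ph\in\cE$ there is a constant $C$ such that
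\[
|S_n^0(\ph)|\le C^n(n!)^{\gamma(\beta)}\qquad\text{for all }n\ge1.
\]
If $g$ has small support, the same bound holds for $S_n(\ph)$. For $\beta=1$, both statements hold with the exponent $\gamma(1)+\eps=-\frac12+\eps$, for every $\eps>0$.
\end{thm}
\begin{proof}
In \eqref{factor}, the variable $u_j$ occurs only in row $j$, and $v_l$ only in column $l$. A derivative of order at most $N$ in each variable is therefore again a twisted permanent, with entries bounded by $\max_\pm\|f_\pm\|_{C^{2N}}$. Apply Proposition~\ref{prop:stab}(a) in $u$ and in $v$, and then Lemma~\ref{lem:had}. There are $4^n$ pairs of words, so
\[
\sum_Q|S_n^Q(\ph)|\le C^n\,n^{2(h-1)n}\,n^{(1-h')n}\max_\pm\|f_\pm\|^n_{C^{2N}}.
\]
Stirling's formula gives the claim. The case $\beta=1$ is proved in Appendix~\ref{app}.
\end{proof}

\begin{cor}
The series $\sum\lambda^nS_n^0(\ph)$, and for small support also $\sum\lambda^nS_n(\ph)$, is entire for $0<\beta<4/3$. It has a positive radius of convergence for $\beta=4/3$.
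\end{cor}

The estimates hold locally uniformly for complex $\ph$. By Cauchy's inequalities, all functional derivatives converge as well, which is the mode of convergence used in \cite{BR}.

\section{The $S$-matrix for Gevrey cutoffs}\label{sec:G}

Let $s>1$. We say that $f$ has \emph{Gevrey constant} $B\ge1$ if $|\partial^\alpha f|\le B^{1+|\alpha|}(|\alpha|!)^s$ for all $\alpha$. Let $\cG^s$ be the class of functions that satisfy such a bound on each compact set. It is an algebra, it is stable under composition with analytic maps, and it contains partitions of unity.

\begin{prop}\label{prop:gev}
Let $0<\beta<2$ and $\eps=(1-h)/3$. There are $s=s(\beta)>1$, $C$ and $A'$ with the following property. If $\supp g\subset\cB$, $\ph$ is complex valued and $f_\pm$ have Gevrey constant $B$, then
\[
\sum_Q|S_n^Q(\ph)|+\|S_n(\,\cdot+\ph)\Omega\|\le(CB^{A'})^n(n!)^{-\eps}\qquad(n\ge1).
\]
\end{prop}
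\begin{proof}
Take $A,N$ from Proposition~\ref{prop:stab}(b), and put $s=1+\eps/A$. Let $F=\bigotimes_jf_{q_j}$. We have $\|(\partial_tt)^lf_\pm\|_{C^N}\le(CB)^{l+N+1}(l!)^s$, as one sees in the analytic coordinate $\ln|t|$. The multinomial formula gives
\[
\frac{\|D^lF\|_N}{l!}\le\sum_{l_1+\dots+l_n=l}\ \prod_j(CB)^{l_j+N+1}(l_j!)^{s-1}\le2^{n+l}(CB)^{l+(N+1)n}(l!)^{s-1}.
\]
Use \eqref{taylor} with $J=An+1$. The factor $|\theta-\theta'|^{J-1}$ then absorbs the factor $\theta'^{-An}$ from Proposition~\ref{prop:stab}(b). Since $(J!)^{s-1}\le C^nn^{\eps n}$, we obtain
\[
|\langle K_q,F\rangle|\le(CB^{A'})^nn^{(h+2\eps)n}=(CB^{A'})^nn^{(1-\eps)n}.
\]

The product $k_q^\theta\,\Xi_q^\theta$ also satisfies (D). So $\langle k_q^\theta,F\,\Xi_q^\theta\rangle$ converges in norm as $\theta\to0$, and the limit obeys the same bound. The limit is the boundary value described in (H1). Indeed, both vectors lie in the closed span of the $\Xi_{q'}(y)$ with $y$ in the tube. They have the same scalar product with each $\Xi_{q'}(y)$, because $\langle\Xi_{q'}(y),\Xi_q(x)\rangle$ is holomorphic near real $x$. Summing over $q$ and dividing by $n!$ completes the proof.
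\end{proof}

\begin{thm}\label{thm:unitary}
Let $0<\beta<2$ and $s=s(\beta)$. Let $\mathcal D\subset\mathcal H$ be the dense subspace spanned by the $U(\rho)\Omega$ with $\rho\in\cG^s$. For real compactly supported $g\in\cG^s$, the series $\sum\lambda^nS_n\Psi$ converges absolutely for all $\Psi\in\mathcal D$ and $\lambda\in\C$. For real $\lambda$ its sum extends to a unitary operator $\cS(\lambda g)$, and the same holds for $S_n(\,\cdot+\ph)$ with real $\ph\in\cG^s$. For cutoffs $f,g,f'$ of this class,
\[
\cS(f+g+f')=\cS(f+g)\,\cS(g)^{-1}\,\cS(g+f')
\]
whenever $\supp f$ does not meet the causal past of $\supp f'$.
\end{thm}
\begin{proof}
If $\rho\in\cG^s$, then $\psi_\rho\in\cG^s$. So convergence follows from (H2) and Proposition~\ref{prop:gev}. Scalar products of two such series can be computed order by order. Formal unitarity therefore shows that $\cS(\lambda g)$ is isometric for real $\lambda$.

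The antichronological series arises from a time-ordered one by the antiunitary time reflection. It thus converges to an isometry as well. This isometry is the adjoint of $\cS(\lambda g)$, which is therefore unitary. A shift by $\ph$ changes nothing in this argument.

Finally, the identity
\[
\langle\cS(f+g)\Psi',\cS(f+g+f')\Psi\rangle=\langle\cS(g)\Psi',\cS(g+f')\Psi\rangle,\qquad\Psi,\Psi'\in\mathcal D,
\]
holds order by order, by Proposition~\ref{prop:EG}.
\end{proof}

The construction of local algebras from the relative $S$-matrices $\cS(g)^{-1}\cS(g+f)$ in \cite{BF,BFR} uses only causal factorization and partitions of unity. It is therefore available for all $\beta<2$.

\section{Divergence and optimality}\label{sec:div}

\begin{thm}\label{thm:div}
Let $0<\beta<2$, $\beta\ne1$ and $s=s(\beta)$. Let $g=g_1(u)g_2(v)\neq0$, with real compactly supported $g_1,g_2\in\cG^s$. Suppose that $\gamma'\le0$ and $\gamma'<\gamma(\beta)$. Then the set of $\ph\in\cE_{\rm sol}$ for which there is a constant $C_0$ with
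\begin{equation}\label{hyp}
|S_l^0(\ph)|\le C_0^l\,(l!)^{\gamma'}\qquad\text{for all }l\ge1
\end{equation}
is meagre. If $g$ has small support, the same is true for $S_l$.

In particular, for $4/3<\beta<2$ the radius of convergence is zero for generic $\ph\in\cE_{\rm sol}$. For $\beta\le4/3$, $\beta\ne1$, the exponent in Theorem~\ref{thm:main} cannot be lowered.
\end{thm}

The idea is to isolate one large term of \eqref{factor} by taking $O(n)$ derivatives in $\ph$. Under \eqref{hyp} these derivatives cost a factor $n^{Cn}$, which is too much for a contradiction. Unitarity reduces the cost to $(C\ln n)^n$, through the following inequality of Bernstein type.

\begin{lem}\label{lem:bern}
Let $f=\sum f_mz^m$ be holomorphic in the unit disc. Suppose that $|f|\le e^L$ there, with $L\ge0$, and that $|f|\le1$ on $(-1,1)$. Then $|f_m|\le e^{2m}(1+L/m)^m$ for $m\ge1$.
\end{lem}
\begin{proof}
The two constants theorem in the two half discs gives
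$\ln|f(z)|\le\frac{2L}\pi\big|\arg\frac{1+z}{1-z}\big|\le2L|z|$.
Apply Cauchy's inequality at the radius $m/(m+L)$.
\end{proof}

Fix $\phi\in\cG^s(\R)$ with $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. A \emph{row of bumps} in an interval $I$ consists of $n$ functions $\phi_j=\phi((\,\cdot-y_j)/r_j)$ whose supports are disjoint, lie in $I$, and are in increasing order. Let $P(q,q')$ be the twisted permanent of the matrix with all entries equal to $1$.

\begin{lem}\label{lem:low}
Let $\beta\ne1$, and let $I_1,I_2\subset(-\frac14,\frac14)$ be open intervals. There is $c>0$ such that the following holds for all large even $n$, with $q$ the alternating word. There are a word $q'$, a row of bumps $\phi_j$ in $I_1$ and a row of bumps $\tilde\phi_j$ in $I_2$ with
\[
|P(q,q')|\ge c^nn^{(1-h')n},\qquad\int k_q\prod_j\phi_j^2(u_j)\,du\ge c^nn^{(h-1)n},\qquad\int k_{q'}\prod_j\tilde\phi_j^2(v_j)\,dv\ge c^nn^{(h-1)n}.
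\]
In both rows, $\prod_jr_j\ge c^nn^{-n}$.
\end{lem}
\begin{proof}
For $u_1<u_2<u_3<u_4$ we have $u_{31}u_{42}\ge u_{41}u_{32}$. Hence $k_q\ge\prod_j(u_{2j}-u_{2j-1})^{-\beta}$ on ordered configurations. Equally spaced bumps of radius $|I_1|/(4n)$ therefore have the required properties.

Let $I$ be the middle third of $I_2$, and let $k'$ denote the chiral kernels for the exponent $\beta'<1$. Consider the absolutely convergent integrals
\[
w_n=\int_{I^n}\prod_{i<j}|v_{ij}|^{\beta'q_iq_j}\exp\big(\tfrac{i\pi}2\beta'q_iq_j\sgn v_{ij}\big)\,dv.
\]
They are the vacuum expectation values of $(Y^*Y)^{n/2}$, where $Y$ is the integral over $I$ of a chiral vertex operator of dimension $h'$. The Cauchy--Schwarz inequality gives $w_n^2\le w_{n-2}w_{n+2}$. Moreover $w_0=1$ and $w_2=\cos(\pi h')\iint|v_{12}|^{-\beta'}>0$. Hence $w_n\ge w_2^{n/2}$.

Now split $w_n$ according to the order of the $v_j$. Since $\beta'\equiv\pm\beta$ modulo $2$, the phases are those of $P(q,q')$ or their conjugates, up to a common factor. Thus
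\[
c^n\le w_n\le\sum_{q'}|P(q,q')|\int_{I^n}k'_{q'}.
\]
By Lemma~\ref{lem:had} and Proposition~\ref{prop:stab}(a), the two factors in each term are at most $C^nn^{(1-h')n}$ and $C^nn^{(h'-1)n}$. So for the word $q'$ that gives the largest term,
\[
|P(q,q')|\ge c^nn^{(1-h')n},\qquad\int_{I^n}k'_{q'}\ge c^nn^{(h'-1)n}.
\]

Decompose the last integral into the cells from the proof of Proposition~\ref{prop:stab}, with $M=1$, and with $L$ so large that the irregular cells contribute less than half. Fix $p$ with $h'<p<\frac12$. By Step 4 of that proof, the integral of $\prod(\ell/r_j)^p$ over the contributing regular cells is at most $C^n/n!$. Hence some regular cell $\Gamma$ that meets $I^n$ satisfies
\[
c^nn^{h'n}\prod_j(\ell/r_j)^p\le\langle k'_{q'},\chi_\Gamma\rangle\le C^nn^{h'n}\prod_j(\ell/r_j)^{h'},
\]
where the second inequality is \eqref{cell}. It follows that $\prod r_j\ge c^nn^{-n}$. Since $\beta\ge\beta'$ and $\chi_\Gamma$ is a probability density, Jensen's inequality gives
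\[
\int k_{q'}\chi_\Gamma\ge\langle k'_{q'},\chi_\Gamma\rangle^{\beta/\beta'}\ge c^nn^{hn}.
\]
Let the $\tilde\phi_j$ have the centres and radii of $\Gamma$. By \eqref{sep}, they form a row of bumps, which lies in $I_2$ for large $n$. Finally, $\prod\tilde\phi_j^2(v_j)\ge c^n(\prod r_j)\chi_\Gamma(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
For fixed $C_0$, condition \eqref{hyp} defines a closed subset of $\cE_{\rm sol}$. We show that it has empty interior. This also settles the statement for $S_l$. Indeed, $\tau\mapsto S_l(\ph+\tau/a)$ is a trigonometric polynomial of degree at most $l$ with mean $S_l^0(\ph)$, and such a polynomial is bounded by $C^l$ times its supremum on a fixed arc.

Suppose that the interior is not empty. Then there are a polynomial solution $\ph_0=\ph_1(u)+\ph_2(v)$, an integer $N_0$ and $0<\delta\le1$ such that \eqref{hyp} holds at $\ph_0+\psi$ for all $\psi\in\cE_{\rm sol}$ with $\|\psi\|_{C^{N_0}}\le\delta$. For $k=1,2$, choose an interval $I_k$ on which $|g_k|$ is bounded below and $a|I_k|\sup_{I_k}|\ph_k'|\le1$. Let $n$ be large and even, and take the words and bumps of Lemma~\ref{lem:low}.

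\medskip\noindent\emph{Step 1: isolating one term.}
Write $\partial[\psi]$ for $(ia)^{-1}$ times the derivative in the direction $\psi$. Define
\[
\Pi=\prod_{j=1}^n\tfrac12\big(\partial[\phi_j(u)]^2+q_j\,\partial[\phi_j^2(u)]\big)\cdot\tfrac12\big(\partial[\tilde\phi_j(v)]^2+q'_j\,\partial[\tilde\phi_j^2(v)]\big),
\]
\[
Z(\lambda,\ph)=\sum_l\lambda^lS_l^0(\ph),\qquad E(\lambda)=\sum_lE_l\lambda^l=(\Pi Z)(\lambda,\ph_0).
\]
By Proposition~\ref{prop:gev}, $Z$ is jointly entire in $\lambda$ and in any finite number of Gevrey directions of $\ph$. In particular, $E$ is entire.

Under the integral \eqref{Sn}, $\partial[\psi]$ inserts the sum of the values $\psi(x_i)$, weighted by their charges. At order $n$, the insertion produced by $\Pi$ vanishes unless each of the $n$ disjoint supports of the $\phi_j$ contains exactly one $u_i$. If this point has charge $e$, the corresponding factor is $\frac12(1+q_je)\phi_j^2(u_i)$. The same holds for the $v_i$. So only the words $q,q'$ survive, and the test function is supported where the kernel is the smooth function \eqref{K}. This is true also for $\beta\in X$. As in \eqref{factor},
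\[
E_n=\Big(\frac i{4\hbar}\Big)^nP(q,q')\int k_q\prod_j\big(\phi_j^2g_1e^{iaq_j\ph_1}\big)(u_j)\,du\int k_{q'}\prod_j\big(\tilde\phi_j^2g_2e^{iaq'_j\ph_2}\big)(v_j)\,dv.
\]
By the choice of $I_1$ and $I_2$, the phase of each integrand varies by at most $1$. Lemma~\ref{lem:low} gives
\begin{equation}\label{lower}
|E_n|\ge c^nn^{\gamma(\beta)n}.
\end{equation}

For the upper bounds, expand $\Pi$ into $4^n$ monomials $\partial[\psi_1]\cdots\partial[\psi_m]$ with $2n\le m\le4n$. Each $\psi_k$ is a bump or the square of a bump, and each bump is used at most twice.

\medskip\noindent\emph{Step 2: real $\lambda$.}
Let $\xi_k$ correspond to $\psi_k$ as in (H3), with $\vartheta\in\cG^s$, and put $\xi_\alpha=\sum\alpha_k\xi_k$. The norms $\|\xi_k\|$ are bounded, because the double integral in (H3) is scale invariant. At each point $(y,y')$ of that integral, at most four of the $\psi_k$ contribute. Hence $\|\xi_\alpha\|^2\le Cn$ if all $|\alpha_k|\le1$. This follows first for real $\alpha$, and then for complex $\alpha$ by separating real and imaginary parts.

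Let $\lambda$ be real, and let $\cS$ be the unitary of Theorem~\ref{thm:unitary}, shifted by $\ph_0$. Then
\[
Z\Big(\lambda,\ph_0+\sum_k\alpha_k\psi_k\Big)=e^{-\langle\xi_{\bar\alpha},\xi_\alpha\rangle}\langle\exp\xi_{\bar\alpha},\cS\exp\xi_\alpha\rangle.
\]
For real $\alpha$ this follows from (H2) and (H3), and both sides are entire in $\alpha$. The right side is at most $e^{Cn}$ on the unit polydisc. By Cauchy's inequalities,
\begin{equation}\label{real}
|E(\lambda)|\le C^n\qquad\text{for all real }\lambda.
\end{equation}

\medskip\noindent\emph{Step 3: complex $\lambda$.}
For any choice of signs, let $\psi=\sum_k\pm\delta\psi_k/(m\|\psi_k\|_{C^{N_0}})$, and consider
\[
\tau\mapsto C_0^{-l}(l!)^{-\gamma'}S_l^0(\ph_0+\tau\psi),\qquad l\ge1.
\]
By assumption, this function is bounded by $1$ on $[-1,1]$. All radii are at least $c^nn^{-n}$, so for complex $|\tau|\le1$ the functions $f_\pm$ have Gevrey constant $C^nn^n$. By Proposition~\ref{prop:gev}, our function is bounded by $e^{Cn^2l^2}$ on the unit disc. By Lemma~\ref{lem:bern}, its $m$-th Taylor coefficient is at most $(Cn^2l^2)^m$.

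Multiplying by the product of the signs and averaging over them recovers the mixed derivative. Also $\prod_k(m\|\psi_k\|_{C^{N_0}}/\delta)\le n^{Cn}$, because $\prod r_j\ge c^nn^{-n}$. Using $l^{8n}\le(8n)!\,e^l$, we get
\[
|E_l|\le n^{Cn}\,l^{8n}C_0^l(l!)^{\gamma'}\le n^{C'n}(eC_0)^l(l!)^{\gamma'}.
\]
Put $R=n^{-\gamma'}/(2eC_0)$. Since $E_0=0$, $\gamma'\le0$ and $n^l/l!\le e^n$, it follows that $|E(\lambda)|\le n^{Cn}$ for $|\lambda|\le R$.

\medskip\noindent\emph{Step 4: the contradiction.}
By \eqref{real} and Step 3, Lemma~\ref{lem:bern} applies to $C^{-n}E(Rz)$ with $L=Cn\ln n$. It gives
\[
|E_n|\le(C\ln n)^n\,n^{\gamma'n}.
\]
Since $\gamma'<\gamma(\beta)$, this contradicts \eqref{lower} for large $n$.
\end{proof}

\begin{cor}
Let $4/3<\beta<2$, and let $\mathcal O$ be a compact set with nonempty interior. There is $\ph\in\cE_{\rm sol}$ such that $\sum\lambda^nS_n^0(\ph)$ has radius of convergence zero for a residual set of smooth cutoffs supported in $\mathcal O$.
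\end{cor}
\begin{proof}
Take $g$ supported in $\mathcal O$ and $\ph$ for which Theorem~\ref{thm:div} gives divergence. Suppose that a bound $C^n$ held for all cutoffs near some $\tilde g$. The $n$-th coefficient for the cutoff $\tilde g+\tau g$ is a polynomial of degree $n$ in $\tau$, bounded by $C^n$ on a fixed interval. By Chebyshev's inequality its leading coefficient is at most $C'^n$. But this is the $n$-th coefficient for $g$. So each of the closed sets defined by a bound $C^n$ has empty interior.
\end{proof}

\section{Conclusion and outlook}

Convergence of the $S$-matrix for all smooth cutoffs and configurations, as proved in \cite{BR} for $\beta<1$, holds for small $\lambda$ exactly when $\beta\le4/3$. With Gevrey cutoffs, perturbation theory constructs unitary local $S$-matrices in the whole range $\beta<2$.

Several questions remain open. We do not know whether the radius of convergence at $\beta=4/3$ is infinite. For $\beta>4/3$ we have proved divergence in generic coherent states, and we have not decided the single case $\ph=0$. Our Gevrey index $s(\beta)$ is not optimized. Finally, we have worked with the functional \eqref{Sn} and with the vacuum representation, and we have not treated general Hadamard states or the adiabatic limit.

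\appendix
\section{The free fermion point}\label{app}

We prove Theorem~\ref{thm:main} for $\beta=1$ with regularized Fredholm determinants, the classical tool for fermions in external fields \cite{Si}. All bounds will be uniform in $\theta\in(0,1]$, so they pass to $K_q$.

By symmetry we may assume $Q\ge0$. Let there be $m$ negative charges at $y_1,\dots,y_m$, and $p=m+Q$ positive charges at $x_1,\dots,x_p$. Put $\mathcal Y=\cB\sqcup\{0,\dots,Q-1\}$ and $y_{m+1+l}=l$, and define
\[
R^\pm(x,y)=1/z^\pm(x-y),\qquad R^\pm(x,l)=z^\pm(x)^l.
\]
The Cauchy--Vandermonde identity, as used in \cite{BR}, gives for distinct points
\begin{equation}\label{det}
k_q^\theta=\pm\det\big(R^+(x_i,y_j)\big)\det\big(R^-(x_i,y_j)\big).
\end{equation}
After expanding the determinants, each term is a tensor product of chains and cycles whose links are $O(|x_i-y_j|^{-1})$. These are locally integrable, except for the cycles $1/(z^+z^-)$ of length two. We interpret the latter as $-k^\theta_{+-}$.

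With this convention, \eqref{det} holds as an identity of distributions. Near a configuration in which no three points coincide, this follows from (F) and from $z^\pm k_{+-}=-1/z^\mp$. The last identity holds because both sides agree off the origin and have scaling degree $1$.

For other configurations we argue by induction over the partition into groups $b$ of coinciding points. Locally, the difference of the two sides is supported on the corresponding diagonal, which has codimension $\sum_b2(|b|-1)$. Both sides have transversal scaling degree at most $\sum_{|b|\ge2}|b|$. On the left this follows from (F) and (S), and on the right from the fact that $b$ contains at most $|b|$ links. If some $|b|\ge3$, this is less than the codimension, so the difference vanishes.

For $|\nu|=1$, let $\mathcal A$ be the operator on $L^2(\mathcal Y)$ with kernel
\[
f(y)\int R^+(x,y)f_+(x)R^-(x,y')\,dx,
\]
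where $f=f_-$ on $\cB$ and $f=\nu$ on the discrete points. Collecting cycles in \eqref{det}, we find that $\pm\langle k_q^\theta,f_+^{\otimes p}\otimes f_-^{\otimes m}\rangle/(p!\,m!)$ is the coefficient of $\mu^p\nu^Q$ in
\begin{equation}\label{gen}
\exp\Big(\mu\tau+\sum_{l\ge2}\frac{(-1)^{l-1}}l\mu^l\,{\rm tr}\,\mathcal A^l\Big)=e^{\mu\tau}{\det}_2(1+\mu\mathcal A).
\end{equation}
Here $\tau=-\langle k^\theta_{+-},f_+\otimes f_-\rangle+\nu\sum_{l<Q}\int(z^+z^-)^lf_+$. It is bounded uniformly in $\theta$ and $Q$, by \eqref{taylor} and because $|z^\pm|\le\frac12$ on $\cB$.

By \eqref{z}, the Fourier transform of $1/z^-$ in $u$, at frequency $\omega$, is a bounded multiple of
\[
\sgn(v)\,\mathbf 1[\omega v<0]\,e^{-|\omega v|\tan(\theta/2)}.
\]
As a function of $v$, this has supremum at most $1$ and total variation at most $2$. So, between smooth cutoffs, convolution with $1/z^-$ gains one $L^2$-derivative in $v$ and preserves regularity in $u$, uniformly in $\theta$. The same holds for $1/z^+$ with $u$ and $v$ exchanged.

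The continuous block of $\mathcal A$ therefore maps $L^2$ boundedly to compactly supported functions in $H^1\otimes H^1$. On a torus, the embedding of this space into $L^2$ has singular values comparable to $(1+|j|)^{-1}(1+|l|)^{-1}$, with $j,l\in\mathbb Z$. These are $r$-summable for every $r>1$. The other blocks of $\mathcal A$ have trace norm at most $C\sum_l2^{-l}$. Hence the Schatten norm $\|\mathcal A\|_r$ is bounded uniformly in $\theta$, $Q$ and $\nu$.

For $1<r\le2$ we have $|(1+z)e^{-z}|\le e^{C_r|z|^r}$. By Weyl's inequality, \eqref{gen} is bounded by $e^{C|\mu|^r}$ for $|\mu|\ge1$. Cauchy's inequality at $|\mu|=p^{1/r}$, $|\nu|=1$ gives $|S_n^Q(\ph)|\le C^np^{-p/r}$. Since $p\ge n/2$, summing over $Q$ yields
\[
\sum_Q|S_n^Q(\ph)|\le C^n(n!)^{-1/(2r)}.
\]
Taking $r$ close to $1$ proves the claim. \qed

\begin{thebibliography}{99}\small
\bibitem{BFR} D.~Bahns, K.~Fredenhagen, K.~Rejzner, \emph{Local nets of von Neumann algebras in the Sine-Gordon model}, Commun. Math. Phys. 383 (2021); arXiv:1712.02844.
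\bibitem{BPR} D.~Bahns, N.~Pinamonti, K.~Rejzner, \emph{Equilibrium states for the massive Sine-Gordon theory in the Lorentzian signature}, J. Math. Anal. Appl. 526 (2023).
\bibitem{BR} D.~Bahns, K.~Rejzner, \emph{The quantum Sine-Gordon model in perturbative AQFT}, Commun. Math. Phys. 357 (2018); arXiv:1609.08530.
\bibitem{BRV} B.~Bonnefont, H.~Rajam\"aki, V.~Vargas, \emph{Probabilistic ultraviolet renormalization of the two-dimensional Sine-Gordon model}, arXiv:2610.32927.
\bibitem{BF} R.~Brunetti, K.~Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds}, Commun. Math. Phys. 208 (2000).
\bibitem{CFM} D.~Cadamuro, M.~B.~Fr\"ob, C.~Moreira Ferrera, \emph{The Sine-Gordon QFT in de Sitter spacetime}, arXiv:2404.12324.
\bibitem{DH} J.~Dimock, T.~R.~Hurd, \emph{Sine-Gordon revisited}, Ann. Henri Poincar\'e 1 (2000).
\bibitem{DFKR} M.~D\"utsch, K.~Fredenhagen, K.~J.~Keller, K.~Rejzner, \emph{Dimensional regularization in position space and a forest formula for Epstein--Glaser renormalization}, J. Math. Phys. 55 (2014).
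\bibitem{EG} H.~Epstein, V.~Glaser, \emph{The role of locality in perturbation theory}, Ann. Inst. H. Poincar\'e A 19 (1973).
\bibitem{FC} M.~B.~Fr\"ob, D.~Cadamuro, \emph{Local operators in the Sine-Gordon model: $\partial_\mu\phi\,\partial_\nu\phi$ and the stress tensor}, arXiv:2205.09223.
\bibitem{Fr} J.~Fr\"ohlich, \emph{Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems}, Commun. Math. Phys. 47 (1976).
\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{JSW} J.~Junnila, E.~Saksman, C.~Webb, \emph{Imaginary multiplicative chaos: moments, regularity and connections to the Ising model}, Ann. Appl. Probab. 30 (2020).
\bibitem{LRV} H.~Lacoin, R.~Rhodes, V.~Vargas, \emph{A probabilistic approach of ultraviolet renormalization in the boundary Sine-Gordon model}, Probab. Theory Related Fields 185 (2023).
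\bibitem{NRS} F.~Nicol\`o, J.~Renn, A.~Steinmann, \emph{On the massive sine-Gordon equation in all regions of collapse}, Commun. Math. Phys. 105 (1986).
\bibitem{Re} K.-H.~Rehren, \emph{Bounded Bose fields}, Lett. Math. Phys. 40 (1997).
\bibitem{Si} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Wi} A.~S.~Wightman, \emph{Introduction to some aspects of the relativistic dynamics of quantized fields}, Carg\`ese Lectures 1964, Gordon and Breach, 1967.
\end{thebibliography}
\end{document}
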